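\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hg}{{H_\gamma}}
\allowdisplaybreaks

\title{Fast advection limits of SPDEs in $\R^2$, for an arbitrary period function and under Dalang's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stochastic reaction-diffusion equations in the plane, advected by a fast Hamiltonian flow. Cerrai and Xi proved that their solutions converge to the solution of an SPDE on the graph of the Hamiltonian, if the derivative of the period does not vanish and the noise has a spectral density in $L^p$. We remove the first hypothesis, and we extend the second so as to include every nonnegative covariance satisfying Dalang's condition, which is necessary for solutions to exist. In the frame that moves with the flow, the solutions always converge to the solution of a nonlinear SPDE, which we identify. This limit lives on the graph, for all initial data, if and only if there is no interval on which the period is constant.
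\end{abstract}

\section{Introduction}

We consider the equation
\begin{equation}\label{spde}
\left\{\begin{array}{l}
\displaystyle \partial_t u_\e=\frac12\Delta u_\e+\frac1\e\,\nabla^\perp H\cdot\nabla u_\e+b(u_\e)+\sigma(u_\e)\,\partial_t\W,\\[2mm]
u_\e(0,x)=\varphi(x),\qquad x\in\R^2 .
\end{array}\right.
\end{equation}
It describes, over times of order $1/\e$, a substance carried by an incompressible flow with stream function $H$ and subject to weak diffusion and to a slow random reaction. The functions $b$ and $\sigma$ are Lipschitz, and $\W$ is a spatially homogeneous Wiener process with spectral measure $\mu$.

Let $\Gamma$ be the graph whose points are the connected components of the level sets of $H$, let $\Pi:\R^2\to\Gamma$ be the projection, and let $T_k(z)$ be the period of the orbit of energy $z$ on the $k$-th edge. Building on the averaging principle of Freidlin and Wentzell \cite{FW}, Cerrai and Freidlin \cite{CF} proved that
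\begin{equation}\label{old}
\lim_{\e\to0}\E\sup_{t\in[\tau,T]}|u_\e(t)-\bar u(t)\circ\Pi|_\Hg^q=0,\qquad 0<\tau<T,\quad q\ge1,
\end{equation}
where $\Hg$ is a weighted $L^2$ space and $\bar u$ solves an SPDE on $\Gamma$. They assumed that $\mu$ is finite and that
\begin{equation}\label{twist}
T_k'(z)\neq0\quad\text{on every edge.}
\end{equation}
Cerrai and Xi \cite[Theorem 3.10]{CX} extended \eqref{old} to spectral densities in $L^p(\R^2)$, $1<p<\infty$. They observed that one may add a finite measure to $\mu$ and allow $T_k'$ finitely many zeros. Without \eqref{twist} they obtained convergence only after integration in time, and only for $b=0$ and additive noise \cite[Theorem 4.6]{CX}. The later works \cite{CS,CLS} on the numerical approximation of this limit also rely on \eqref{twist}, with $\mu$ finite. For the related problem in narrow channels, see \cite{CH}.

\medskip

In the present paper we determine the limit of \eqref{spde} with no condition on the period. Let $\Phi_s$ be the flow of $\nabla^\perp H$. Theorem \ref{main} shows that, for a suitable coupling of the noises,
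\begin{equation}\label{new}
u_\e(t)\circ\Phi_{-t/\e}\longrightarrow\tilde u(t)\qquad\text{in }L^q(\Omega;\Hg),
\end{equation}
uniformly for $t\in[\tau,T]$. The process $\tilde u$ solves an SPDE with the same $b$ and $\sigma$, and with averaged diffusion and noise. Its spatial domain is obtained from the plane by collapsing each orbit to a point, except in the annuli on which the period is constant. As a consequence (Theorem \ref{graph}), the solutions converge to a process on $\Gamma$ for all initial data \emph{if and only if no $T_k$ is constant on an interval}. In that case no coupling is needed and the limit is $\bar u$. In particular, $T_k'$ may vanish on a set of positive measure.

We also enlarge the class of noises. One of the aims stated in \cite{CX} is to reach the minimal assumptions on $\mu$ under which \eqref{spde} is well posed. Besides the noises treated there, we allow every nonnegative covariance satisfying the condition of Dalang \cite{D},
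\begin{equation}\label{dalang}
\int_{\R^2}\frac{\mu(d\xi)}{1+|\xi|^2}<\infty .
\end{equation}
This condition is necessary even for fixed $\e$ (Remark \ref{nec}). New examples are $\mu=d\xi_1\otimes\delta_0(d\xi_2)$, a noise that is white in $x_1$ and constant in $x_2$, and the nearly white noise $\mu=\log^{-2}(e+|\xi|^2)\,d\xi$. For the new noises we take $\varphi$ bounded and an exponentially decaying weight. We place the supremum in time inside the expectation only if \eqref{dalang} holds with a power to spare. For the noises of \cite{CX} there are no such restrictions, so their theorem is a special case of ours. We do not obtain rates of convergence.

\medskip

The proof has two main ingredients. The first is the convergence of the heat kernels in the moving frame (Theorem \ref{avg}). The role of the $H^1$ eigenfunctions of the flow was discovered by Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ}. Zlato\v s \cite[Section 2]{Z} showed, in an abstract setting, that solutions are close to the span of these eigenfunctions at most times. He asked whether this holds at all times and whether there is an effective equation. For deterministic averaging in Hamiltonian flows see also \cite{V}, and \cite{BR} for an approach by Dirichlet forms. Our argument follows the ideas of \cite{CKRZ,Z}. We give it in full, since we need convergence in Hilbert--Schmidt norm, at all positive times and on the whole plane.

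The second ingredient is an estimate for stochastic convolutions which is uniform in $\e$ under \eqref{dalang} (Theorem \ref{key}). The pointwise kernel bound of \cite{CX} does not suffice here. We combine it with a bound on the Fisher information of the kernel, obtained from the entropy as in Nash \cite{N}. That bound grows logarithmically in the starting point, and we absorb the growth with time-dependent weights, a device used by Hairer and Labb\'e \cite{HL}. Averaging the noise in a rotating frame is familiar from the resonant averaging of dispersive SPDEs \cite{KM}.

\medskip

Section 2 fixes the notation and the assumptions. In Section 3 we study the semigroups, prove well-posedness, and prove \eqref{new}. Section 4 characterizes convergence to the equation on the graph.

\section{Notations and preliminaries}

The time horizon $T$ is fixed, and constants $C$ never depend on $\e$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the pairing of $L^2=L^2(\R^2)$, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. Balls $B(\eta,r)$ are closed, and $\hat f(\xi)=\int e^{-i\xi\cdot y}f(y)\,dy$.

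\subsection{The Hamiltonian and its graph}

We make the same standing hypothesis as \cite{CF,CX}.

\begin{assumption}\label{A1}
The function $H\in C^4(\R^2)$ has bounded second derivatives, and $\min H=0$. Its critical points are finite in number, non-degenerate, and have distinct critical values. For some $c>0$ and all large $|x|$, we have $H(x)\ge c|x|^2$, $|\nabla H(x)|\ge c|x|$ and $\Delta H(x)\ge c$.
\end{assumption}

The field $v=\nabla^\perp H$ is Lipschitz and divergence free, so $U(s)f=f\circ\Phi_s$ defines a unitary group on $L^2$. We put
\[
\rho=\sqrt{1+H},\qquad 1_R=1_{\{\rho\le R\}},\qquad \zeta_x(y)=\cosh(\rho(y)-\rho(x)).
\]
Then $\rho$ is comparable to $1+|x|$, the functions $\nabla\rho$ and $\Delta\rho$ are bounded, and $v\cdot\nabla\rho=0$.

The preimage under $\Pi$ of the interior of an edge $I_k$ is an annulus, and these annuli cover the plane up to a null set. Each carries $C^1$ coordinates $(z,\theta)$, with $z=H(x)$ and $\theta\in\R/2\pi\mathbb Z$, in which
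\[
dx=\frac{T_k(z)}{2\pi}\,dz\,d\theta,\qquad \Phi_s(z,\theta)=(z,\theta+s\nu_k(z)),\qquad \nu_k=\frac{2\pi}{T_k}\in C^1 .
\]
For $f$ on $\R^2$, we denote by $f^\wedge(z,k)$ its average in $\theta$. For $f$ on $\Gamma$, we set $f^\vee=f\circ\Pi$.

The \emph{isochronous set} $\I\subset\R^2$ is the union of the orbits $(z,k)$ such that $T_k$ is constant near $z$. We define
\[
Pf=f\ \text{ on }\I,\qquad Pf=(f^\wedge)^\vee\ \text{ on }\R^2\setminus\I .
\]
The operator $P$ is a positive symmetric projection. It commutes with $U(s)$ and with multiplication by functions of $H$. The relation $Pf=f$ is preserved by products and by composition with $b$ and $\sigma$.

Consider the following $C^1_c$ eigenfunctions of the group $U$:
\begin{equation}\label{eig}
\chi(z),\quad \chi\in C^1_c(\mathring I_k);\qquad\quad \chi(z)e^{ij\theta},\quad j\in\mathbb Z,\ \chi\in C_c^1(J),
\end{equation}
where $J\subset \mathring I_k$ is any open interval on which $T_k$ is constant. By Fourier expansion in $\theta$, they span a dense subspace of $\K:=PL^2$. The same is true if $L^2$ is weighted by a positive continuous function of $H$.

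\subsection{The heat kernel and Freidlin--Wentzell averaging}

Let $S_\e(t)$ be the transition semigroup of the diffusion $dX_\e=\e^{-1}v(X_\e)\,dt+dB$, and let $G_\e(t,x,y)$ be its transition density. The adjoint of $S_\e(t)$ in $L^2$ is the semigroup associated with $-v$. Under Assumption \ref{A1} alone, \cite[Theorem 3.3]{CX} gives
\begin{equation}\label{gauss}
G_\e(t,x,y)\le k_t(x,y):=\frac Ct\exp\Big(-\frac{(\rho(x)-\rho(y))^2}{Ct}\Big),\qquad 0<t\le T.
\end{equation}
The drift annihilates functions of $\rho$, and $|\Delta e^{\kappa\rho}|\le C_\kappa e^{\kappa\rho}$ for $\kappa\in\R$. Hence, for $t\le T$,
\begin{equation}\label{expmom}
\int G_\e(t,x,y)e^{\kappa|\rho(x)-\rho(y)|}dy\le C_\kappa,\qquad \int G_\e(t,x,y)e^{\kappa|\rho(x)-\rho(y)|}dx\le C_\kappa .
\end{equation}
We shall use cutoffs of the form $\chi(\rho/R)$, which the drift also annihilates. They justify the energy identity
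\begin{equation}\label{energy}
\|S_\e(t)f\|^2+\int_0^t\|\nabla S_\e(s)f\|^2ds=\|f\|^2,\qquad f\in L^2,\quad t\ge0 .
\end{equation}

By \cite[Theorem 8.2.2]{FW}, for each starting point the process $\Pi(X_\e)$ converges in law in $C([0,T];\Gamma)$ to a diffusion on $\Gamma$. We denote its generator by $\bar L$ and its semigroup by $\bar S(t)$. We only use the consequence
\begin{equation}\label{FW}
\lim_{\e\to0}S_\e(t)f^\vee(x)=(\bar S(t)f)^\vee(x),\qquad f\in C_b(\Gamma),\quad x\in\R^2 .
\end{equation}

\subsection{The weighted spaces}

We fix a weight $\gamma$ on $\R^2$ which is a positive, continuous, bounded and integrable function of $H$, and which satisfies
\begin{equation}\label{adm}
\int G_\e(t,x,y)\gamma(x)\,dx\le C\gamma(y),\qquad t\le T,\quad \e>0 .
\end{equation}
The weights of \cite{CX} have these properties. So do $e^{-c\rho}$ for $c>0$ and $\rho^{-c}$ for $c>2$, because they satisfy $\Delta\gamma\le C\gamma$.

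We set $\Hg=L^2(\R^2,\gamma\,dx)$ and $\bar H_\gamma=\{f:f^\vee\in\Hg\}$, with $|f|_{\bar H_\gamma}=|f^\vee|_\Hg$. On $\Hg$, the group $U$ is unitary, and $P$ and $f\mapsto(f^\wedge)^\vee$ are orthogonal projections. By Jensen's inequality and \eqref{adm}, the $S_\e$ are strongly continuous semigroups on $\Hg$, bounded uniformly in $\e$ and $t\le T$.

\subsection{The noise and its average}

The noise is the centered Gaussian family with covariance
\[
\E\,\langle f,\W(t)\rangle\langle g,\W(s)\rangle=(t\wedge s)\,Q(f,g),\qquad Q(f,g)=\int\hat f\,\overline{\hat g}\,d\mu .
\]

\begin{assumption}\label{A2}
We have $\mu=\mu_0+\mu_1+m(\xi)\,d\xi$, a sum of nonnegative symmetric measures, where $\mu_1$ is finite and $m\in L^p(\R^2)$ for some $1<p<\infty$. The measure $\mu_0$ satisfies \eqref{dalang}, and its Fourier transform $\Lambda_0$ is a nonnegative measure. If $\mu_0\ne0$, the weight satisfies $\int e^{\kappa\sqrt\rho}\gamma\,dx<\infty$ for all $\kappa$.
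\end{assumption}

The setting of \cite{CX} is $\mu_0=0$. We put
\[
\ell=\sqrt\rho\quad\text{if }\mu_0\neq0,\qquad\qquad \ell=1\quad\text{if }\mu_0=0 .
\]
In both cases $e^{\kappa\ell}\gamma$ is integrable for all $\kappa$. Some statements require the stronger condition
\begin{equation}\label{reinf}
\int(1+|\xi|^2)^{\beta-1}\mu_0(d\xi)<\infty\quad\text{for some }\beta\in(0,1),
\end{equation}
which is void if $\mu_0=0$.

Let $E=L^2(\R^2,\rho^4dy)\subset L^1\cap L^2$, let $p_*=2p/(p+1)$, and let $Q_0$ be the form associated with $\mu_0$. We define
\[
N(f)=Q_0(f,f)+\|f\|_{L^1}^2+\|f\|_{L^{p_*}}^2,\qquad a(R)=\sup_{r\ge R}\frac{\mu_0(B(0,r))}{r^2},
\]
and
\[
\vartheta(\lambda)=\lambda^{-1/p}+\int_{\lambda^{1/4}}^\infty a(R)\,\frac{dR}R,\qquad\lambda\ge2 .
\]

\begin{lem}\label{noise}
Under Assumptions \ref{A1} and \ref{A2} the following hold.
\begin{enumerate}
\item[(i)] The function $\vartheta$ is finite and decreases to $0$. Under \eqref{reinf}, $\vartheta(\lambda)\le C\lambda^{-\beta'}$ for some $\beta'\in(0,1)$.
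\item[(ii)] $Q(f,f)+N(f)\le C|f|_E^2$.
\item[(iii)] Let $q\ge2$, and let $f$ be a random element of $E$ with $\|f(y)\|_q\le F(y)$ a.e., where $F\in E$. Then $\|Q(f,f)\|_{q/2}\le CN(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\phi\ge0$ be smooth and even, with integral one and support in $B(0,1/2)$, and let $\chi=\phi*\phi$. The quantity $\int\chi((\xi-\eta)/r)\mu_0(d\xi)$ is the integral of $e^{i\eta\cdot y}$ against a positive multiple of the nonnegative measure $\hat\chi(ry)\Lambda_0(dy)$. It is therefore largest at $\eta=0$. Since $\chi$ is positive near $0$, a covering argument gives
\begin{equation}\label{doub}
\mu_0(B(\eta,r'))\le C(r'/r)^2\mu_0(B(0,r)),\qquad r'\ge r,\quad\eta\in\R^2 .
\end{equation}
Thus $a(R)\le CR^{-2}\mu_0(B(0,R))$, and $\int_1^\infty a(R)\,dR/R<\infty$ by \eqref{dalang}. Under \eqref{reinf} we have $a(R)\le CR^{-2\beta}$ for $R\ge1$.

(ii) By \eqref{doub}, $\sup_\eta\mu(B(\eta,1))<\infty$. The Sobolev embedding on unit squares gives $Q(f,f)\le C\|\hat f\|_{H^2}^2\le C|f|^2_E$. The other terms of $N$ are controlled because $E\subset L^1\cap L^2$.

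(iii) By the H\"older and Hausdorff--Young inequalities,
\begin{equation}\label{HY}
Q(f,f)\le Q_0(f,f)+C\big(\|f\|_{L^1}^2+\|f\|_{L^{p_*}}^2\big).
\end{equation}
Minkowski's inequality handles the last two terms, since $p_*\le q$. For the first, let $\phi_\delta=\delta^{-2}\phi(\cdot/\delta)$. The function $\Lambda_\delta=\Lambda_0*\phi_\delta*\phi_\delta$ is bounded and nonnegative, so
\[
\|Q_0(f*\phi_\delta,f*\phi_\delta)\|_{q/2}\le\iint F(y)F(y')\Lambda_\delta(y-y')\,dy\,dy'\le Q_0(F,F).
\]
We let $\delta\to0$ and apply Fatou's lemma.
\end{proof}

Let $\tilde E=PE$. The group $U$ is isometric on $E$, and the functions \eqref{eig} span a dense subspace of $\tilde E$. Hence $s\mapsto U(s)f$ is almost periodic in $E$ for each $f\in\tilde E$. So, for $f,g\in\tilde E$, the means
\[
\tilde Q(f,g)=\lim_{|R|\to\infty}\frac1R\int_0^RQ(U(s)f,U(s)g)\,ds,\qquad \tilde N(f)=\lim_{|R|\to\infty}\frac1R\int_0^RN(U(s)f)\,ds
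\]
exist. By Fatou's lemma, parts (ii) and (iii) of Lemma \ref{noise} hold with $\tilde Q,\tilde N,\tilde E$ in place of $Q,N,E$. Moreover, if $0\le t_1<t_2$ and $f\in L^2(t_1,t_2;\tilde E)$, then
\begin{equation}\label{RL}
\lim_{\e\to0}\int_{t_1}^{t_2}N(U(-t/\e)f(t))\,dt=\int_{t_1}^{t_2}\tilde N(f(t))\,dt .
\end{equation}
Indeed, this is clear for step functions, and it extends by density because
\begin{equation}\label{Nlip}
|N(f)-N(g)|\le C|f-g|_E\,(|f|_E+|g|_E).
\end{equation}

The \emph{averaged noise} $\tilde\W$ is the cylindrical Wiener process indexed by $\tilde E$ with covariance $(t\wedge s)\tilde Q(f,g)$. For an adapted $E$-valued process $f$, the It\^o integral $\int_0^t\langle f(s),d\W(s)\rangle$ has quadratic variation $\int_0^tQ(f(s),f(s))\,ds$. The same holds for $\tilde\W$, with $\tilde E$ and $\tilde Q$.

\section{The SPDE on $\R^2$ and its limit in the moving frame}

\begin{assumption}\label{A3}
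The functions $b,\sigma:\R\to\R$ are Lipschitz.
\end{assumption}

We first define the limiting semigroup, working in complex $L^2$. For $\omega\in\R$, let
\[
V_\omega=\{f\in H^1(\R^2):U(s)f=e^{i\omega s}f\text{ for all }s\},
\]
and let $\K_\omega$ be the closure of $V_\omega$ in $L^2$. These spaces are mutually orthogonal, and Lemma \ref{angle} below shows that $\bigoplus_\omega\K_\omega=\K$. Let $A_\omega$ be the self-adjoint operator on $\K_\omega$ associated with the closed form $\frac12\|\nabla f\|^2$, $f\in V_\omega$. We set
\[
\tilde S(t)=\bigoplus_\omega e^{-tA_\omega}\quad\text{on }\K,\qquad\qquad \tilde S(t)=0\quad\text{on }\K^\perp .
\]
Then $\tilde S(t)$ is self-adjoint, commutes with $U(s)$, and is unchanged if $v$ is replaced by $-v$. We shall see that it has a kernel $\tilde G$.

A \emph{mild solution} of \eqref{spde} is an adapted measurable random field such that, for every $t$ and almost every $x$,
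\begin{equation}\label{mild}
u_\e(t,x)=S_\e(t)\varphi(x)+\int_0^tS_\e(t-s)b(u_\e(s))(x)\,ds+\int_0^t\big\langle G_\e(t-s,x,\cdot)\sigma(u_\e(s)),d\W(s)\big\rangle .
\end{equation}
The last term is the usual $\Hg$-valued stochastic convolution, evaluated at $x$. The limiting equation, for a field with $P\tilde u(t)=\tilde u(t)$, is
\begin{equation}\label{limit}
\tilde u(t,x)=\tilde S(t)\varphi(x)+\int_0^t\tilde S(t-s)b(\tilde u(s))(x)\,ds+\int_0^t\big\langle\tilde G(t-s,x,\cdot)\sigma(\tilde u(s)),d\tilde\W(s)\big\rangle .
\end{equation}

\subsection{The semigroups $S_\e(t)$ and $\tilde S(t)$}

We put $D_\e(t)=S_\e(t)-\tilde S(t)U(t/\e)$.

\begin{thm}\label{avg}
Suppose that Assumption \ref{A1} holds. For $t>0$, the operator $\tilde S(t)$ has a kernel $\tilde G(t,x,y)\ge0$ satisfying \eqref{gauss}, \eqref{expmom} and \eqref{adm}, and $\tilde S(t)f^\vee=(\bar S(t)f)^\vee$ for $f\in\bar H_\gamma$. Let
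\[
D_\e(t,x,y)=G_\e(t,x,y)-\tilde G(t,x,\Phi_{-t/\e}y)
\]
be the kernel of $D_\e(t)$. Then, for all $\tau,R,\kappa>0$ and $f\in\Hg$,
\begin{gather}
\lim_{\e\to0}\sup_{t\in[\tau,T]}\int_{\{\rho(x)\le R\}}\int_{\R^2}|D_\e(t,x,y)|^2e^{\kappa\rho(y)}\,dy\,dx=0,\label{HS}\\
\lim_{\e\to0}\sup_{t\in[\tau,T]}\,\sup_{s\in\R}|D_\e(t)U(s)f|_\Hg=0.\label{strong}
\end{gather}
\end{thm}

We begin with a lemma, in which $\|\nabla f\|=\infty$ for $f\notin H^1$.

\begin{lem}\label{angle}
If $f\in L^2$ and $\int_0^R\|\nabla U(s)f\|^2ds\le CR$ for all $R>0$, then $f\in\K$. Moreover, $\bigoplus_\omega\K_\omega=\K$.
\end{lem}

\begin{proof}
We have $U(s)f\in H^1$ for some $s$, and $\Phi_s$ is bi-Lipschitz, so $f\in H^1$. Over an edge $I_k$, write $f=\sum_jf_j(z)e^{ij\theta}$. The coefficients $f_j$ belong to $H^1_{\rm loc}$ and are thus continuous. The $j$-th coefficient of $U(s)f$ is $e^{ijs\nu_k}f_j$. Therefore, for any compact interval $J\subset\mathring I_k$,
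\[
\int_0^R\|f_j'+ijs\,\nu_k'f_j\|_{L^2(J)}^2\,ds\le C_JR .
\]
Dividing by $R^3$ and letting $R\to\infty$ gives $j\nu_k'f_j=0$. For $j\ne0$, continuity shows that $f_j$ vanishes on the closure of $\{\nu_k'\neq0\}$. This closure consists exactly of the orbits outside $\I$, so $Pf=f$.

In particular, $V_\omega\subset\K$. Conversely, each function in \eqref{eig} belongs to some $V_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avg}]
\emph{Step 1.} We show that
\begin{equation}\label{onK}
\lim_{\e\to0}\sup_{t\in[0,T]}\|D_\e(t)f\|=0,\qquad f\in\K .
\end{equation}
By linearity and density, we may assume that $f\in\K_\omega$. Let $h_\e(t)=e^{-i\omega t/\e}S_\e(t)f$, so that
\[
\partial_th_\e=\tfrac12\Delta h_\e+\e^{-1}(v\cdot\nabla-i\omega)h_\e .
\]
We test against a compactly supported $g\in V_\omega$. The singular term drops out, since $v\cdot\nabla$ is antisymmetric, and we obtain
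\begin{equation}\label{weak}
\langle h_\e(t),g\rangle=\langle f,g\rangle-\frac12\int_0^t\langle\nabla h_\e(s),\nabla g\rangle\,ds .
\end{equation}
Using the cutoffs $\chi(\rho/R)$, this extends to all $g\in V_\omega$.

By \eqref{energy}, $h_\e$ is bounded in $L^2(0,T;H^1)$. Let $h$ be a weak limit point. Multiplying the equation by $\e$ gives $v\cdot\nabla h=i\omega h$ in the limit, so $h\in L^2(0,T;V_\omega)$. As $h$ also satisfies \eqref{weak}, uniqueness of variational solutions gives $h(t)=e^{-tA_\omega}f$. Hence the whole family converges weakly to $h$. By \eqref{weak}, the functions $\langle h_\e(\cdot),g\rangle$ are equicontinuous, so they converge uniformly to $\langle h(\cdot),g\rangle$. By density this holds for all $g\in\K_\omega$.

Now let $t_\e\to t$. Then $\langle h_\e(t_\e),h(t)\rangle\to\|h(t)\|^2$. By \eqref{energy} and lower semicontinuity,
\[
\limsup_{\e\to0}\|h_\e(t_\e)\|^2\le\|f\|^2-\int_0^t\|\nabla h(s)\|^2ds=\|h(t)\|^2 .
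\]
Thus $h_\e(t_\e)\to h(t)$ in $L^2$, which proves \eqref{onK}. The same result holds for $-v$, that is, for $D_\e(t)^*$.

\emph{Step 2.} By Step 1, $\tilde S(t)f=\lim_{\e\to0} U(-t/\e)S_\e(t)Pf$ for every $f\in L^2$. The bound $k_t$ depends only on $\rho(x)$ and $\rho(y)$, so
\[
0\le\tilde S(t)f(x)\le\int k_t(x,y)f(y)\,dy,\qquad f\ge0 .
\]
Hence $\tilde S(t)$ has a symmetric kernel with $0\le\tilde G\le k_t$, which we take jointly measurable. Estimates \eqref{expmom} and \eqref{adm} pass to the limit in the same way, by Fatou's lemma. For $f\in C_c(\Gamma)$, comparison with \eqref{FW} gives $\tilde S(t)f^\vee=(\bar S(t)f)^\vee$, and this extends to $\bar H_\gamma$ by density.

By \eqref{gauss}, the operators $1_RS_\e(t)$ and $\tilde S(t)1_R$ have Hilbert--Schmidt norms bounded uniformly in $\e$ and $t\in[\tau,T]$.

\emph{Step 3.} We show that, in the operator norm of $L^2$,
\begin{equation}\label{opnorm}
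\lim_{\e\to0}\sup_{t\in[\tau,T]}\big(\|D_\e(t)1_R\|+\|1_RD_\e(t)\|\big)=0 .
\end{equation}
By duality it is enough to treat the first term. Take $\e_n\to0$, $t_n\in[\tau,T]$ and $f_n=1_Rf_n$ with $\|f_n\|\le1$. We must show that $D_{\e_n}(t_n)f_n\to0$ along a subsequence.

Let $s_n$ minimize the function $s\mapsto\|S_{\e_n}(s)f_n\|^2+s/\tau$ on $[0,\infty)$, and let $g_n=S_{\e_n}(s_n)f_n$. Comparison with $s=0$ gives $s_n\le\tau$. Comparison with $s=s_n+\delta$, together with \eqref{energy}, gives
\begin{equation}\label{good}
\int_0^\delta\|\nabla S_{\e_n}(s)g_n\|^2ds\le\frac\delta\tau\qquad\text{for all }\delta>0 .
\end{equation}
Letting $\delta\to0$, we find $\|\nabla g_n\|^2\le1/\tau$. By \eqref{expmom}, we also have $\int|g_n|^2e^{\rho}\,dx\le C$. By Rellich's theorem, $g_n\to g$ in $L^2$ along a subsequence.

The process $X_\e(\e s)$ solves $dX=v(X)\,ds+\sqrt\e\,dB'$ for a Brownian motion $B'$, so it converges to $\Phi_s(x)$ in probability. It follows that $S_{\e_n}(\e_ns)g_n\to U(s)g$ weakly in $L^2$, for each $s\ge0$. We take $\delta=\e_nR'$ in \eqref{good} and apply Fatou's lemma to get
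\[
\int_0^{R'}\|\nabla U(s)g\|^2ds\le R'/\tau\qquad\text{for all }R'>0 .
\]
By Lemma \ref{angle}, $g\in\K$. Step 1 then yields
\[
S_{\e_n}(t_n)f_n=S_{\e_n}(t_n-s_n)g_n=\tilde S(t_n-s_n)U((t_n-s_n)/\e_n)g+o(1).
\]
The orbit of $g$ under $U$ is precompact, so the main term on the right stays in a compact subset of $\K$. The same is true of
\[
\tilde S(t_n)U(t_n/\e_n)f_n=\tilde S(t_n-\tau)\,\tilde S(\tau)1_R\,U(t_n/\e_n)f_n ,
\]
because $\tilde S(\tau)1_R$ is compact. Along a further subsequence, $D_{\e_n}(t_n)f_n$ therefore converges to some $h\in\K$. By Step 1, $\|h\|^2=\lim_n\langle f_n,D_{\e_n}(t_n)^*h\rangle=0$. This proves \eqref{opnorm}.

\emph{Step 4.} We have
\[
1_RD_\e(2t)1_R=1_RS_\e(t)\cdot D_\e(t)1_R+1_RD_\e(t)\cdot\tilde S(t)1_R\,U(t/\e).
\]
By Steps 2 and 3, this tends to zero in Hilbert--Schmidt norm, uniformly for $2t\in[\tau,T]$. Since $R$ is arbitrary and \eqref{gauss} controls the region where $\rho(y)$ is large, \eqref{HS} follows. For compactly supported $f$, \eqref{strong} follows from \eqref{opnorm}, because $U(s)$ commutes with $1_R$ and $\gamma$ is bounded. The general case follows by density and \eqref{adm}.
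\end{proof}

We turn to the estimate that controls the stochastic convolutions. Let
\[
n_\e(t,x)=N\big(G_\e(t,x,\cdot)\zeta_x\big),\qquad \tilde n(t,x)=\tilde N\big(\tilde G(t,x,\cdot)\zeta_x\big).
\]

\begin{thm}\label{key}
Under Assumptions \ref{A1} and \ref{A2}, for all $\e>0$, $\lambda\ge2$ and $x\in\R^2$,
\begin{equation}\label{keyest}
\int_0^Te^{-\lambda t}n_\e(t,x)\,dt\le C\,\vartheta(\lambda)\Big(1+\frac{\log\ell(x)}{\log\lambda}\Big).
\end{equation}
In particular, for $\delta\le\min(T,1/2)$,
\begin{equation}\label{short}
\int_0^\delta n_\e(t,x)\,dt\le C\,\vartheta(1/\delta)\,\ell(x).
\end{equation}
Both bounds hold for $\tilde n$, for almost every $x$.
\end{thm}

The proof rests on the following bound for the Fisher information.

\begin{lem}\label{fisher}
Let $F_t=G_\e(t,x,\cdot)\zeta_x$ and $I(t)=\|\nabla\sqrt{F_t}\|^2$. Then
\[
\int_t^TI(s)\,ds\le C\log\big(2+\rho(x)/t\big),\qquad 0<t\le T .
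\]
\end{lem}

\begin{proof}
The function $g(s,y)=G_\e(s,x,y)$ is a positive classical solution of $\partial_sg=\frac12\Delta g-\e^{-1}v\cdot\nabla g$. Let $0\le\chi\le1$ be a smooth cutoff equal to one near $0$, and let $\zeta^R=\zeta_x\,\chi(\rho/R)$. Since $v\cdot\nabla\zeta^R=0$,
\[
\frac d{ds}\int g\log g\;\zeta^R\,dy=-\frac12\int\frac{|\nabla g|^2}g\,\zeta^R\,dy+\frac12\int g\log g\;\Delta\zeta^R\,dy .
\]
We have $|\Delta\zeta^R|\le C\zeta_x$ for $R\ge1$. Integrating in time and letting $R\to\infty$, we get
\[
\int_t^T\!\!\int\frac{|\nabla g|^2}g\,\zeta_x\,dy\,ds\le C\sup_{s\in[t,T]}\int g|\log g|\,\zeta_x\,dy .
\]
Put $g_0=\rho(x)^{-2}\zeta_x^{-2}\le1$. From $g\le C/s$ and $g\log(g_0/g)\le g_0$ we obtain
\[
g|\log g|\le g\log^+(C/s)+g\log(1/g_0)+g_0 .
\]
The set $\{\rho\le r\}$ has area at most $Cr^2$. Hence $\int\zeta_x^{-1}dy\le C\rho(x)^2$, that is, $\int g_0\zeta_x\,dy\le C$. By \eqref{expmom}, the other two terms contribute at most $C\log(2+\rho(x)/s)$. Finally, $|\nabla\zeta_x|\le C\zeta_x$ implies $I(s)\le\int g^{-1}|\nabla g|^2\zeta_x\,dy+C$.
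\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
By \eqref{gauss} and \eqref{expmom}, we have $\|F_t\|_{L^1}\le C$ and $\|F_t\|_{L^{p_*}}^2\le Ct^{-(p-1)/p}$. These two terms contribute at most $C\lambda^{-1/p}$ to \eqref{keyest}. It remains to estimate $Q_0(F_t,F_t)$ when $\mu_0\ne0$.

Let $f\in H^1$ be real. In the convolution $\widehat{f^2}(\xi)=(2\pi)^{-2}\hat f*\hat f(\xi)$, one of the two arguments has modulus at least $|\xi|/2$. By the Cauchy--Schwarz inequality,
\[
|\widehat{f^2}(\xi)|^2\le C\|f\|^2\int_{\{|\eta|\ge|\xi|/2\}}|\hat f(\eta)|^2d\eta .
\]
We integrate against $\mu_0$ and use $\mu_0(B(0,r))\le a(R)(R^2+r^2)$. This gives, for every $R\ge1$,
\[
Q_0(f^2,f^2)\le C\|f\|^2\int|\hat f(\eta)|^2\mu_0(B(0,2|\eta|))\,d\eta\le Ca(R)\|f\|^2\big(R^2\|f\|^2+\|\nabla f\|^2\big).
\]
With $f=\sqrt{F_t}$, we obtain
\begin{equation}\label{funct}
Q_0(F_t,F_t)\le Ca(R)\big(R^2+I(t)\big),\qquad R\ge1 .
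\end{equation}

For $j\ge0$, put $R_j=2^j\sqrt\lambda$ and $a_j=a(R_j)$. We partition $(0,T]$ into its intersections $J_0$ with $[R_0^{-2},\infty)$ and $J_j$ with $[R_j^{-2},R_{j-1}^{-2})$, $j\ge1$. Then $\int_{J_j}e^{-\lambda t}R_j^2\,dt\le3$. By Lemma \ref{fisher},
\[
\sum_{i\le j}\int_{J_i}I(t)\,dt\le C\big(j+\log\lambda+\log\rho(x)\big).
\]
We apply \eqref{funct} with $R=R_j$ on $J_j$. Since $a_j$ decreases to zero, summation by parts gives
\[
\int_0^Te^{-\lambda t}Q_0(F_t,F_t)\,dt\le C\sum_{j\ge0}a_j\Big(1+\int_{J_j}I\,dt\Big)\le Ca_0\big(\log\lambda+\log\rho(x)\big)+C\sum_{j\ge1}a_j .
\]
As $a$ is nonincreasing,
\[
a_0\log\lambda\le4\int_{\lambda^{1/4}}^{\lambda^{1/2}}a(R)\frac{dR}R,\qquad \sum_{j\ge1}a_j\le C\int_{\lambda^{1/2}}^\infty a(R)\frac{dR}R .
\]
This proves \eqref{keyest}, since $\log\rho=2\log\ell$. The choice $\lambda=1/\delta$ gives \eqref{short}.

Finally, we have
\[
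G_\e(t,x,\cdot)\zeta_x=U(-t/\e)\big[\tilde G(t,x,\cdot)\zeta_x\big]+D_\e(t,x,\cdot)\zeta_x .
\]
By \eqref{HS}, along a sequence $\e\to0$ and for almost every $x$, the last term tends to zero in $L^2(\tau,T;E)$ for every $\tau>0$. By \eqref{RL} and \eqref{Nlip}, $\int_\tau^Te^{-\lambda t}n_\e\,dt\to\int_\tau^Te^{-\lambda t}\tilde n\,dt$ for every $\lambda$. Letting $\tau\to0$, we obtain the bounds for $\tilde n$.
\end{proof}

\subsection{Existence and uniqueness}

For $q\ge2$, let $\B_q$ be the space of adapted measurable random fields for which the equivalent norms
\[
\|u\|_{q,K}=\sup_{t\le T}\ \operatorname*{ess\,sup}_{x\in\R^2}\ e^{-t(K+\ell(x))}\|u(t,x)\|_q,\qquad K\ge0,
\]
are finite. By Minkowski's inequality and Assumption \ref{A2}, $\sup_t\E|u(t)|_\Hg^q\le C\|u\|_{q,0}^q$. Let $\tilde\B_q$ be the analogous space of fields with $Pu(t)=u(t)$.

\begin{thm}\label{wp}
Suppose that Assumptions \ref{A1}--\ref{A3} hold.
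\begin{enumerate}
\item[(i)] For bounded $\varphi$, equations \eqref{mild} and \eqref{limit} have unique solutions in $\B_2$ and $\tilde\B_2$, respectively. For every $q\ge2$, we have $\sup_\e\|u_\e\|_{q,0}+\|\tilde u\|_{q,0}<\infty$. The Picard iterates started from $0$ converge in these norms, uniformly in $\e$.
\item[(ii)] If $\mu_0=0$ and $q>2p$, both equations have unique solutions in $L^q(\Omega;C([0,T];\Hg))$ for every $\varphi\in\Hg$. The solutions are Lipschitz in $\varphi$, uniformly in $\e$.
\end{enumerate}
\end{thm}

\begin{proof}
We write the proof for \eqref{mild}. It applies verbatim to \eqref{limit}, with $\tilde G,\tilde Q,\tilde n$. In that case the integrands lie in $\tilde E$ and the right-hand side is fixed by $P$, because $\tilde S=P\tilde SP$.

(i) Since $|\ell(y)-\ell(x)|\le|\rho(y)-\rho(x)|^{1/2}$, every $\psi\in\B_q$ satisfies
\[
\|\psi(s,y)\|_q\le C\|\psi\|_{q,K}\,e^{s(K+\ell(x))}\zeta_x(y),
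\]
with $C$ independent of $K$. Put $\lambda=2(K+\ell(x))$. For $\alpha\ge0$ and $0\le t_0\le t$, Burkholder's inequality and Lemma \ref{noise}(iii) give
\begin{equation}\label{conv}
\Big\|\int_{t_0}^t(t-s)^{-\alpha}\big\langle G_\e(t-s,x,\cdot)\psi(s),d\W(s)\big\rangle\Big\|_q^2\le C_q\|\psi\|_{q,K}^2\,e^{\lambda t}\int_0^{t-t_0}s^{-2\alpha}e^{-\lambda s}n_\e(s,x)\,ds .
\end{equation}
Take $\alpha=t_0=0$ and $K\ge2$. Since $\lambda\ge\max(K,\ell(x))$, Theorem \ref{key} bounds the last integral by $C\vartheta(K)$, uniformly in $x$ and $\e$. By \eqref{expmom}, the deterministic convolution has norm at most $C\|\psi\|_{q,K}/K$. The right-hand side of \eqref{mild} therefore maps $\B_q$ into itself, with Lipschitz constant at most $C_q(K^{-1}+\vartheta(K)^{1/2})$. This is less than $1/2$ for a large $K$ independent of $\e$, and the image of $0$ is bounded uniformly in $\e$.

(ii) This is the argument of \cite[Lemma 3.6 and Theorem 3.9]{CX}, which follows \cite{PZ}. When $\mu_0=0$, both $Q$ and $\tilde Q$ are bounded by $C(\|f\|_{L^1}^2+\|f\|_{L^{p_*}}^2)$, by \eqref{HY} and because $U$ preserves these norms. So they extend to $L^1\cap L^{p_*}$ and to its image under $P$, respectively. By \eqref{gauss} and Jensen's inequality, $f=G_\e(t,x,\cdot)\psi$ satisfies $Q(f,f)\le Ct^{-(p-1)/p}S_\e(t)\psi^2(x)$. Hence, by \eqref{adm},
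\[
\int Q\big(G_\e(t,x,\cdot)\psi,G_\e(t,x,\cdot)\psi\big)\gamma(x)\,dx\le Ct^{-(p-1)/p}|\psi|_\Hg^2 .
\]
The factorization method \cite[Chapter 5]{DZ}, with an exponent $\alpha\in(1/q,1/(2p))$, now gives a contraction on a short time interval whose length does not depend on $\e$.
\end{proof}

For $t_0\le t$, the semigroup property gives
\begin{equation}\label{rest}
u_\e(t)=S_\e(t-t_0)u_\e(t_0)+Z_\e(t_0,t),\qquad \tilde u(t)=\tilde S(t-t_0)\tilde u(t_0)+\tilde Z(t_0,t),
\end{equation}
where $Z_\e$ and $\tilde Z$ collect the two integrals in \eqref{mild} and \eqref{limit}, restricted to $[t_0,t]$.

\begin{lem}\label{rem}
Let $\varphi$ be bounded and $\delta\le1/2$, and let $t$ range over $[t_0,(t_0+\delta)\wedge T]$. For $q\ge2$,
\[
\sup_t\E|Z_\e(t_0,t)|_\Hg^q\le C_q\big(\delta+\vartheta(1/\delta)^{1/2}\big)^q .
\]
Under \eqref{reinf}, there is $\alpha>0$ such that $Z_\e(t_0,\cdot)$ has a continuous version and
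\[
\E\sup_t|Z_\e(t_0,t)|_\Hg^q\le C_q\delta^{\alpha q},\qquad q>1/\alpha .
\]
The same statements hold for $\tilde Z$.
\end{lem}

\begin{proof}
The deterministic integral contributes at most $C\delta^q$ to both bounds. For the stochastic integral, the first bound follows from \eqref{conv} with $K=\alpha=0$, from \eqref{short} and from Minkowski's inequality, since $\ell e^{2T\ell}\gamma$ is integrable.

Under \eqref{reinf}, fix $0<\alpha<\beta'/2$, and let $Y(t,x)$ be the integral on the left of \eqref{conv} with $\psi=\sigma(u_\e)$. Summing \eqref{short} over dyadic intervals gives $\int_0^{\delta\wedge T} s^{-2\alpha}n_\e(s,x)\,ds\le C\ell(x)$. Hence $\E|Y(t)|^q_\Hg\le C_q$. By the factorization formula, the stochastic part of $Z_\e(t_0,t)$ equals
\[
\frac{\sin\pi\alpha}\pi\int_{t_0}^t(t-s)^{\alpha-1}S_\e(t-s)Y(s)\,ds .
\]
This is continuous in $t$. By H\"older's inequality, the $q$-th power of its norm is at most $C\delta^{\alpha q-1}\int_{t_0}^{(t_0+\delta)\wedge T}|Y(s)|_\Hg^qds$.
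\end{proof}

In particular, under \eqref{reinf} the solutions in Theorem \ref{wp}(i) belong to $L^q(\Omega;C([0,T];\Hg))$. They agree with those in part (ii) when both parts apply.

\begin{rem}\label{nec}
Condition \eqref{dalang} cannot be weakened, for any $H$ and any $\e$. Take $b=0$ and $\sigma=1$. Gr\"onwall's lemma gives $\mathbf E_x|X_\e(s)-\Phi_{s/\e}x|\le C_\e\sqrt s$ for $s\le T$. So the Fourier transform of $G_\e(s,x,\cdot)$ has modulus at least $1/2$ on $B(0,c_\e/\sqrt s)$. The variance of $u_\e(t,x)$ is therefore at least
\[
\frac14\int_0^t\mu\big(B(0,c_\e/\sqrt s)\big)\,ds=\frac14\int\min\big(t,c_\e^2|\xi|^{-2}\big)\,\mu(d\xi),
\]
which is infinite unless \eqref{dalang} holds.
\end{rem}

\subsection{Convergence of the mild solutions}

Let $\e_n\to0$. Consider copies $\W^n$ of $\W$ and a copy of $\tilde\W$, defined on one probability space, each with its own natural filtration. We call them \emph{coupled} if
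\begin{equation}\label{coupled}
M^n_t(f):=\int_0^t\langle U(s/\e_n)f,d\W^n(s)\rangle\longrightarrow\langle f,\tilde\W(t)\rangle\quad\text{in }L^2(\Omega),\qquad f\in\tilde E,\quad t\le T .
\end{equation}

Coupled copies exist for every sequence $\e_n$. Indeed, the covariances of the Gaussian family $M^n$ converge to those of $\tilde\W$, by the definition of $\tilde Q$. Skorokhod's representation theorem gives versions that converge almost surely for a countable dense set of pairs $(t,f)$. Being Gaussian, they also converge in $L^2(\Omega)$. We enlarge the probability space and sample each $\W^n$ from its conditional law given these variables. By Lemma \ref{noise}(ii), $M^n_t(f)$ is equicontinuous in $(t,f)$ with values in $L^2(\Omega)$, so \eqref{coupled} holds for all pairs.

The following is our main result.

\begin{thm}\label{main}
Suppose that Assumptions \ref{A1}--\ref{A3} hold. Let $\varphi$ be bounded or, if $\mu_0=0$, any element of $\Hg$. Let $\e_n\to0$, and let $\W^n,\tilde\W$ be coupled. Denote by $u_n$ the solution of \eqref{spde} with $\e=\e_n$ and noise $\W^n$, and by $\tilde u$ the solution of \eqref{limit}. Then, for all $q\ge1$ and $0<\tau<T$,
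\begin{equation}\label{main1}
\lim_{n\to\infty}\sup_{t\in[\tau,T]}\E\,\big|u_n(t)-\tilde u(t)\circ\Phi_{t/\e_n}\big|_\Hg^q=0 .
\end{equation}
If \eqref{reinf} holds, in particular if $\mu_0=0$, then
\begin{equation}\label{main2}
\lim_{n\to\infty}\E\sup_{t\in[\tau,T]}\big|u_n(t)-\tilde u(t)\circ\Phi_{t/\e_n}\big|_\Hg^q=0 .
\end{equation}
Consequently, as $\e\to0$, the process $u_\e(t)\circ\Phi_{-t/\e}$, $t>0$, converges to $\tilde u$ in finite-dimensional distributions. Under \eqref{reinf} it converges in law in $C([\tau,T];\Hg)$.
\end{thm}

\begin{proof}
We may take $q$ large. By Theorem \ref{wp}(ii) and the density of bounded functions in $\Hg$, we may assume that $\varphi$ is bounded.

Let $w_n(t)=U(-t/\e_n)u_n(t)$, and let $G_n(t,s,x,y)=G_{\e_n}(t-s,\Phi_{-t/\e_n}x,\Phi_{-s/\e_n}y)$. Composition with the flow commutes with $b$ and $\sigma$. So \eqref{mild} is equivalent to $w_n=\mathcal T_nw_n$, where
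\begin{align*}
\mathcal T_nw(t,x)={}&\int G_n(t,0,x,y)\varphi(y)\,dy+\int_0^t\!\!\int G_n(t,s,x,y)\,b(w(s,y))\,dy\,ds\\
&+\int_0^t\big\langle U(s/\e_n)\big[G_n(t,s,x,\cdot)\sigma(w(s))\big],d\W^n(s)\big\rangle .
\end{align*}
Let $\tilde{\mathcal T}$ be the map defined by the right-hand side of \eqref{limit}. By Lemma \ref{step} below and induction, for each $j$, $t>0$ and $R$,
\[
\mathcal T_n^j0\,(t)\longrightarrow\tilde{\mathcal T}^j0\,(t)\quad\text{in }L^2(\Omega\times\{\rho\le R\}).
\]
The norms $\|\cdot\|_{q,K}$ are invariant under the flow. By Theorem \ref{wp}(i), the iterates thus converge as $j\to\infty$ uniformly in $n$, and $w_n(t)\to\tilde u(t)$ in the same sense. The uniform bounds in $\B_q$, valid for all $q$, control both the region $\{\rho>R\}$ and the higher moments. We obtain
\begin{equation}\label{fixed}
\lim_{n\to\infty}\E\,|u_n(t)-U(t/\e_n)\tilde u(t)|_\Hg^q=0,\qquad 0<t\le T .
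\end{equation}

To make this uniform in time, let $\delta<\min(\tau/2,1/4)$ and $t_k=k\delta$. At most $T/\delta$ of the intervals $[t_{k+1},t_{k+2}]\cap[0,T]$, $k\ge1$, cover $[\tau,T]$. On such an interval, \eqref{rest} gives
\begin{align*}
u_n(t)-U(t/\e_n)\tilde u(t)={}&S_{\e_n}(t-t_k)\big[u_n(t_k)-U(t_k/\e_n)\tilde u(t_k)\big]+D_{\e_n}(t-t_k)U(t_k/\e_n)\tilde u(t_k)\\
&+Z_{\e_n}(t_k,t)-U(t/\e_n)\tilde Z(t_k,t).
\end{align*}
The supremum in $t$ of the norm of the first term tends to zero in $L^q(\Omega)$, by \eqref{fixed}. The same is true of the second term, by \eqref{strong} and dominated convergence, since $t-t_k\ge\delta$. We apply Lemma \ref{rem} to the last two terms. The upper limit in \eqref{main1} is then at most $C(\delta+\vartheta(1/(2\delta))^{1/2})^q$. Under \eqref{reinf}, summing over $k$, the upper limit in \eqref{main2} is at most $C\delta^{\alpha q-1}$. We conclude by letting $\delta\to0$.

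The last assertion follows because every sequence $\e_n$ admits a coupling and, by the Picard construction, the law of $u_n$ does not depend on the chosen copy of $\W$.
\end{proof}

\begin{lem}\label{ito}
Let the noises be coupled. Let $f_n$ be $E$-valued and adapted to $\W^n$, and let $f$ be $\tilde E$-valued and adapted to $\tilde\W$. If $f_n\to f$ in $L^2(\Omega\times[0,T];E)$, then
\[
\int_0^T\langle U(s/\e_n)f_n(s),d\W^n(s)\rangle\longrightarrow\int_0^T\langle f(s),d\tilde\W(s)\rangle\quad\text{in }L^2(\Omega).
\]
\end{lem}

\begin{proof}
The process $f$ can be approximated in $L^2(\Omega\times[0,T];E)$ by finite sums
\[
g=\sum_j\xi_j1_{(s_j,s_j']}\,g_j,\qquad g_j\in\tilde E,
\]
where $\xi_j$ is a bounded continuous function of finitely many variables $\langle h,\tilde\W(r)\rangle$ with $r\le s_j$. Define $\xi^n_j$, and then $g^n$, by replacing these variables with $M^n_r(h)$. The process $g^n$ is adapted to $\W^n$. By \eqref{coupled}, $g^n\to g$ in $L^2(\Omega\times[0,T];E)$, and
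\[
\int_0^T\langle U(s/\e_n)g^n(s),d\W^n(s)\rangle=\sum_j\xi_j^n\big(M^n_{s_j'}(g_j)-M^n_{s_j}(g_j)\big)\longrightarrow\int_0^T\langle g(s),d\tilde\W(s)\rangle
\]
in $L^2(\Omega)$. By the It\^o isometry and Lemma \ref{noise}(ii), replacing $g^n$ by $f_n$ and $g$ by $f$ produces an error of at most $C(\|f_n-g^n\|+\|f-g\|)$, with norms in $L^2(\Omega\times[0,T];E)$. As $n\to\infty$ this tends to $2C\|f-g\|$, which is arbitrarily small.
\end{proof}

\begin{lem}\label{step}
Let the noises be coupled and let $\varphi$ be bounded. Let $w_n$ be adapted to $\W^n$, with $\sup_n\|w_n\|_{2,0}<\infty$, and let $w\in\tilde\B_2$ be adapted to $\tilde\W$. Suppose that $w_n(t)\to w(t)$ in $L^2(\Omega\times\{\rho\le R\})$ for all $t\in(0,T]$ and all $R$. Then $\mathcal T_nw_n$ converges to $\tilde{\mathcal T}w$ in the same sense.
\end{lem}

\begin{proof}
Fix $t$ and $R$. The term containing $\varphi$ converges by \eqref{strong}. Let $\delta<\min(t,1/2)$. By \eqref{expmom}, \eqref{short} and \eqref{conv}, the integrals over $s\in[t-\delta,t]$ have second moments at most $C_R(\delta^2+\vartheta(1/\delta))$, uniformly in $n$ and in $x\in\{\rho\le R\}$. So it is enough to treat the integrals over $[0,t-\delta]$, for fixed $\delta$. Put
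\[
f_n(s,x)=G_n(t,s,x,\cdot)\sigma(w_n(s))\in E,\qquad f(s,x)=\tilde G(t-s,x,\cdot)\sigma(w(s))\in\tilde E .
\]
Since $\tilde S$ commutes with $U$,
\[
G_n(t,s,x,y)-\tilde G(t-s,x,y)=D_{\e_n}(t-s,\Phi_{-t/\e_n}x,\Phi_{-s/\e_n}y)\quad\text{a.e.}
\]
The flow preserves $\rho$ and Lebesgue measure. Using \eqref{gauss} for $\tilde G$, we get for $s\le t-\delta$
\begin{align*}
\int_{\{\rho\le R\}}\E|f_n(s,x)-f(s,x)|_E^2\,dx\le{}&C\int_{\{\rho(x)\le R\}}\int|D_{\e_n}(t-s,x,y)|^2e^{2T\ell(y)}\rho(y)^4\,dy\,dx\\
&+C_{R,\delta}\int e^{-\rho(y)}\,\E|w_n(s,y)-w(s,y)|^2dy .
\end{align*}
The first term tends to zero uniformly in $s$, by \eqref{HS}. The second is bounded, and it tends to zero for each $s>0$, because $\E|w_n(s,y)-w(s,y)|^2\le Ce^{2T\ell(y)}$. Thus $f_n\to f$ in $L^2(\Omega\times[0,t-\delta]\times\{\rho\le R\};E)$.

Every subsequence then has a further subsequence along which Lemma \ref{ito} applies for almost every $x\in\{\rho\le R\}$. By \eqref{conv}, the second moments of the stochastic integrals are bounded on this set. Dominated convergence in $x$ gives the convergence of the stochastic terms. For the deterministic integrals, we use the same estimate with $b$ in place of $\sigma$, together with $E\subset L^1$.
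\end{proof}

\section{Convergence to the SPDE on the graph}

Let $\{e_j\}$ be an orthonormal basis of the reproducing kernel space of $\W$, so that $\W=\sum_je_j\beta_j$ with independent Brownian motions $\beta_j$. By Lemma \ref{noise}(ii), the $e_j$ belong to $L^2(\rho^{-4}dx)$. As in \cite{CF,CX}, we put $\bar\W=\sum_je_j^\wedge\beta_j$ and consider, in the mild sense, the equation on $\Gamma$
\begin{equation}\label{spdegraph}
\partial_t\bar u=\bar L\bar u+b(\bar u)+\sigma(\bar u)\,\partial_t\bar\W,\qquad\bar u(0)=\varphi^\wedge .
\end{equation}

\begin{thm}\label{graph}
Suppose that Assumptions \ref{A1}--\ref{A3} hold.
\begin{enumerate}
\item[(i)] Suppose that no $T_k$ is constant on an interval. Let $\varphi$ be bounded or, if $\mu_0=0$, any element of $\Hg$. Then \eqref{spdegraph} has a unique mild solution $\bar u$ with $\bar u^\vee$ in the corresponding class of Theorem \ref{wp}. For all $q\ge1$ and $0<\tau<T$,
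\[
\lim_{\e\to0}\sup_{t\in[\tau,T]}\E|u_\e(t)-\bar u(t)^\vee|_\Hg^q=\lim_{\e\to0}\sup_{t\in[\tau,T]}\E|u_\e(t)^\wedge-\bar u(t)|_{\bar H_\gamma}^q=0 .
\]
Under \eqref{reinf}, in particular if $\mu_0=0$, both limits hold with the supremum inside the expectation.
\item[(ii)] Suppose that some $T_k$ is constant on an interval. Then there is $\varphi\in C^1_c(\R^2)$ such that, for every sufficiently small $t>0$,
\[
\lim_{\e\to0}\E\,\big|u_\e(t)-(u_\e(t)^\wedge)^\vee\big|_\Hg^2>0 .
\]
Hence $u_\e(t)$ is not approximated in $L^2(\Omega;\Hg)$ by any random functions on the graph.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Here $\I=\emptyset$. So $Pf=(f^\wedge)^\vee$, the group $U$ acts as the identity on the range of $P$, and $\tilde Q=Q$ on $\tilde E$. The restriction of $\W$ to $\tilde E$ is therefore a copy of $\tilde\W$. With this choice and $\W^n=\W$, the two sides of \eqref{coupled} are equal.

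By Theorem \ref{avg}, $\tilde S(t)f=(\bar S(t)f^\wedge)^\vee$. Moreover, $\langle f,e_j\rangle=\langle f,(e_j^\wedge)^\vee\rangle$ for $f\in\tilde E$. Thus \eqref{limit} is exactly the mild form of \eqref{spdegraph} composed with $\Pi$, and $\tilde u=\bar u^\vee$. Since $\tilde u(t)\circ\Phi_s=\tilde u(t)$, the first limit follows from Theorems \ref{wp} and \ref{main}. The second follows because $f\mapsto f^\wedge$ is a contraction from $\Hg$ to $\bar H_\gamma$.

(ii) Take $\varphi=\chi(z)\cos\theta\neq0$, with $\chi\in C_c^1$ supported in an open interval on which $T_k$ is constant. Then $P\varphi=\varphi$ and $\varphi^\wedge=0$. The orthogonal projection $P'f=f-(f^\wedge)^\vee$ commutes with $U$. By Theorem \ref{main},
\[
\lim_{\e\to0}\E|P'u_\e(t)|_\Hg^2=\E|P'\tilde u(t)|_\Hg^2 .
\]
By Lemma \ref{rem}, $\tilde u(t)\to\varphi$ in $L^2(\Omega;\Hg)$ as $t\to0$. So the right-hand side tends to $|\varphi|_\Hg^2>0$.
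\end{proof}

\begin{rem}
Consider $H(x)=|x|^2$, the example that \cite{CX} singles out as excluded by \eqref{twist}. The flow consists of rotations, $P$ is the identity, and $\tilde S(t)=e^{t\Delta/2}$. The limit is the planar equation
\[
\partial_t\tilde u=\tfrac12\Delta\tilde u+b(\tilde u)+\sigma(\tilde u)\,\partial_t\tilde\W ,
\]
where $\tilde\W$ is spatially homogeneous and its spectral measure is the average of $\mu$ over rotations.

In this case, averaging over orbits and over time does not recover \eqref{spdegraph}. Take $\sigma=0$, $b(u)=|u|$ and $\varphi=x_1e^{-|x|^2}$. Then $\bar u\equiv0$, whereas for every $\e$ and $t>0$
\[
u_\e(t)^\wedge=\tilde u(t)^\wedge=\Big(\int_0^te^{(t-s)\Delta/2}|\tilde u(s)|\,ds\Big)^{\wedge}>0 .
\]
Hence the time-integrated convergence of \cite[Theorem 4.6]{CX} does not extend to nonlinear equations, and \eqref{limit} is needed to describe their limit.
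\end{rem}

\end{document}
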